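\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Propagation of light in stationary gravitational fields of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that in the stationary field of an isolated body which obeys the null energy condition and has no ergoregion, the velocity of light in harmonic coordinates is smaller than $c$ at every point and in every direction, unless spacetime is flat. The field need not be weak, and the body may rotate and have any shape. For such fields this extends the ``superluminal censorship'' of Visser, Bassett and Liberati from linearized gravity to the full theory. The result follows from a maximum principle for the coordinate velocity of light, which turns out to be equivalent to the null energy condition. As a consequence the Shapiro effect is always a delay in coordinate time, and the least upper bound of the average proper velocity of light is $c/N$, where $N$ is the rate of the observer's clock. For static fluid bodies with $p\le w\rho c^2$ the coordinate velocity is at most $cN^{2(1+w)/(1+3w)}$. In the Sagnac effect, frame dragging can never bring either signal back as early as in flat spacetime.
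\end{abstract}

\section{Introduction}

Every local measurement of the speed of light gives $c$. Over a finite distance there is no such rule, and whether gravity makes a signal late or early depends on the clock and the distance that are used. Petkov \cite{petkov} approached this question through two quantities, the average \emph{coordinate} velocity of light and the average \emph{proper} velocity, which refers to the observer's own clock. He calculated both to first order in a parallel field and in the Schwarzschild field. In the parallel field he found that a round trip is delayed for the upper observer and advanced for the lower one. He also used the coordinate velocity to describe the Sagnac effect on a rotating disk. These examples leave open what happens near a body which is compact, rotating or irregular.

For weak fields a general answer was given by Visser, Bassett and Liberati \cite{vbl}. They showed that in linearized gravity, in the harmonic gauge and without incoming radiation, the null energy condition places the light cones inside those of the flat background. They left the strong-field case open, because their method would then require an energy condition for a gravitational pseudotensor. Gao and Wald \cite{gw} stressed that the comparison depends on the gauge. Their own theorems, like that of Olum \cite{olum}, hold in strong fields, but restrict the fastest rays and do not bound the travel time between two given interior points. Such a bound was obtained by Cabrera Palmer and Marolf \cite{cm} for static, spherically symmetric fields obeying the weak energy condition, with distances defined by the areal radius.

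The nesting of the cones in harmonic coordinates has also been adopted as a physical principle, by Logunov and Mestvirishvili \cite{logunov} and by Barcel\'o and Jannes \cite{bj}. Arrechea, Barcel\'o and Jannes \cite{abj} recently extended the latter proposal to the nonlinear regime and examined spherical stars and black holes. To our knowledge the nesting has not been derived from an energy condition for strong fields without spherical symmetry.

Here it is derived for stationary fields from the null energy condition on the matter alone. Section 2 shows that the velocity of light in harmonic coordinates obeys a maximum principle in every stationary frame. Section 3 contains the main result, Theorem \ref{main}: in the field of an isolated body this velocity is everywhere less than $c$. Section 4 gives the best bound on the average proper velocity, together with a quantitative bound on the slowing of light in static fields. Section 5 deals with the Sagnac effect. The two appendices treat the case of equality and the necessity of the energy condition.

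The main tool is Bochner's identity. Its application to harmonic coordinates on spaces of non-negative Ricci curvature is classical \cite{bartnik}, and so is the preservation of gradient bounds by diffusion on such spaces \cite{bgl}. In static spacetimes the null energy condition is known to act as a weighted Ricci bound for the optical metric \cite{bf}. Lorentzian maximum principles have recently been applied to timelike gradients \cite{braun} and to causal Killing fields \cite{hh}. The difficulty in our problem is that the squared Hessian in Bochner's identity has no sign in spacetime. We shall see that its negative part vanishes at the points where the velocity of light is greatest.

\section{Coordinate velocity of light in a stationary frame}

In a stationary reference frame the metric $g$ can be written as
\begin{equation}
ds^2=-N^2(dT+\theta)^2+h. \label{metric}
\end{equation}
The clock rate $N>0$, the one-form $\theta$ and the Riemannian metric $h$ are smooth fields on the connected three-dimensional space $\Sigma$ of observers at rest. The Killing field $K=\partial/\partial T$ is future directed. We put $G=c=1$ in the derivations and restore $c$ in the final formulas. By Einstein's equations the null energy condition says that the Ricci tensor satisfies $R(k,k)\ge0$ for all null vectors $k$. It is assumed unless stated otherwise.

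On functions independent of $T$ the wave operator $\Box$ reduces to the elliptic operator
\[
Lf=N^{-1}\,\mathrm{div}_h(N\,\mathrm{grad}_h f).
\]
We call $t$ and $X=(X^1,X^2,X^3)$ \emph{harmonic coordinates} of the frame if
\begin{equation}
\Box t=\Box X^i=0,\qquad Kt=1,\qquad KX^i=0. \label{harm}
\end{equation}
The arguments do not require these four functions to form a chart. When $dt$ is timelike, the greatest coordinate speed of a signal at a given point is
\begin{equation}
V=\max_k\frac{|dX(k)|}{dt(k)}, \label{V}
\end{equation}
where $k$ runs over the non-zero future causal vectors and the bars denote the Euclidean norm. By convexity the maximum is attained on a light ray, and $V$ is a continuous function on $\Sigma$.

The Einstein elevator provides a simple example. There $N=1+az$, $\theta=0$ and $h$ is Euclidean. Harmonic coordinates are $t=T$ and $X=(x,y,a^{-1}\ln(1+az))$. Vertical rays have speed $1$ and horizontal rays have speed $N$, so that $V=\max(1,N)$. Light can therefore be faster than $c$, but its greatest speed is always reached at the ceiling. We now show that something similar happens in every stationary frame.

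Let $u$ be any function for which $Ku$ is a positive constant, and put
\[
\ell=\nabla u,\qquad S=\nabla\nabla u,\qquad Q=g(\ell,\ell).
\]
Then $Q$ is a function on $\Sigma$, with $dQ=2S(\ell,\cdot)$. Commuting derivatives gives Bochner's identity
\begin{equation}
\tfrac12 LQ=S_{ab}S^{ab}+R(\ell,\ell)+g(\ell,\nabla\Box u). \label{bochner}
\end{equation}
Take a frame consisting of null vectors $k,m$ with $g(k,m)=-1$ and orthonormal vectors $e_I$ ($I=2,3$) orthogonal to both. For any symmetric tensor $S$,
\begin{align}
S_{ab}S^{ab}={}&\sum_{I,J}S(e_I,e_J)^2+2S(k,m)^2 \nonumber\\
&+2S(k,k)S(m,m)-4\sum_I S(k,e_I)S(m,e_I). \label{norm}
\end{align}
Every term that can be negative contains a factor $S(k,\cdot)$.

Suppose that $\Box u=0$ and $Q\le0$, and that $Q$ vanishes at some point. Near that point the equation $Q+2\mu Ku-\mu^2N^2=0$ has a smooth root $\mu=O(|Q|)$. The vector $k=\ell+\mu K$ is then null and non-zero, and
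\[
S(k,\cdot)=\tfrac12dQ+\mu S(K,\cdot).
\]
Complete $k$ to a smooth frame of the above kind. From (\ref{bochner}), (\ref{norm}) and $R(\ell,\ell)=R(k,k)+O(|Q|)$ we obtain, with a local constant $C$,
\[
LQ\ge -C(|dQ|_h+|Q|).
\]
Since $Q\le0$, this has the form $LQ+dQ(Y)-CQ\ge0$ with a bounded vector field $Y$. Hopf's strong maximum principle \cite[Theorem 3.5]{gt} states that a solution of such an inequality which attains a non-negative interior maximum is constant. The zero set of $Q$ is therefore open as well as closed, and we have shown that
\begin{equation}
\Box u=0,\ \ Q\le0\quad\Longrightarrow\quad Q<0\ \text{everywhere}\ \ \text{or}\ \ Q\equiv0. \label{alt}
\end{equation}

Now let $V$ attain its greatest value $\lambda>0$ at an interior point. Let $e$ be the unit vector in $\mathbb R^3$ along $dX(k)$ for a fastest ray $k$ at that point, and take
\[
u=\lambda t-e\cdot X .
\]
Because $V\le\lambda$, the form $du$ is non-negative on every future cone, which means that $Q\le0$. At the chosen point $du(k)=0$, so $Q=0$ there. By (\ref{alt}), $Q\equiv0$. At every point $du$ then vanishes on some future null vector, and hence $V\equiv\lambda$. This proves the first part of the following statement. The second part is proved in Appendix B.

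\begin{theorem}\label{mp}
In a connected stationary region obeying the null energy condition, let $t,X$ be harmonic coordinates with $dt$ timelike. If $V$ attains its maximum over the region at an interior point, it is constant. Conversely, if the null energy condition fails at a point, there is a harmonic chart around it, with $dt$ timelike, in which $V$ has a strict maximum at that point.
\end{theorem}

\section{Average coordinate velocity of light}

The elevator allows $V>c$ because its field does not fall off at large distances. We call a stationary field \emph{isolated} if it has the following properties.
\begin{itemize}
\item Spacetime is $\mathbb R\times\Sigma$ with the metric (\ref{metric}), $N>0$ everywhere, and the slices $T=\mathrm{const}$ are spacelike.
\item $\Sigma$ has no boundary and is the union of a compact set and the exterior of a ball in $\mathbb R^3$, with coordinates $x^i$ and $r=|x|$.
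\item In the coordinates $(T,x)$ one has $g_{\mu\nu}-\eta_{\mu\nu}=O(r^{-\delta})$ for some $0<\delta<1$, and each derivative improves the decay by one power of $r$.
\end{itemize}
No restriction is placed on the strength of the field in the compact part.

Such a field has distinguished harmonic coordinates, in the sense advocated by Fock \cite{fock}. The operator $N^{-2}L$ is the Laplacian of the complete asymptotically flat metric $N^2h$, so the standard theory of this Laplacian applies \cite{bartnik,lp}. It states, after a slight decrease of $\delta$, that Poisson's equation with a source $O(r^{-1-\delta})$ has a solution $O(r^{1-\delta})$, with the corresponding estimates for derivatives, and that this solution is unique up to a constant. Extend the $x^i$ smoothly over $\Sigma$ and use $-\Box T$ and $-Lx^i$ as sources. This gives global solutions of (\ref{harm}) of the form
\begin{equation}
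t=T+f,\qquad f=O(r^{1-\delta}),\qquad X^i=x^i+O(r^{1-\delta}). \label{asym}
\end{equation}
A different asymptotic chart changes $X$ only by a rigid motion \cite{bartnik}. The distance
\[
r_{AB}=|X(A)-X(B)|
\]
between two observers at rest is thus determined by the field itself.

Before Theorem \ref{mp} can be used we must show that $dt$ is timelike. For $\theta=0$ this is clear, since $t=T$. For a rotating body it is not, and we shall deform a known time function into $t$.

Let $\chi(r/r_0)$ be a smooth cutoff, equal to $0$ for $r\le r_0$ and to $1$ for $r\ge2r_0$. Since $d(\chi f)=O(r_0^{-\delta})$, the function $t_0=T+\chi f$ has a timelike gradient when $r_0$ is large. The difference $q=t_0-t$ has compact support in $\Sigma$.

As $\Sigma$ is complete, $L$ defines a non-positive self-adjoint operator on the functions square integrable with respect to $N\,dv_h$. An element of its kernel has zero Dirichlet energy, so it is constant, and it vanishes because the volume is infinite. Put
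\[
q_\sigma=(1-\sigma L)^{-1}q\quad(0\le\sigma<\infty),\qquad q_\infty=0,\qquad u_\sigma=t+q_\sigma .
\]
These functions are smooth, $Ku_\sigma=1$, $u_0=t_0$, $u_\infty=t$, and
\begin{equation}
\Box u_\sigma=\frac{u_\sigma-t_0}{\sigma}\qquad(0<\sigma<\infty). \label{res}
\end{equation}
By the spectral theorem each $L^jq_\sigma=(1-\sigma L)^{-1}L^jq$ is continuous in the mean square norm for $\sigma\in[0,\infty]$. Interior elliptic estimates and the Sobolev embedding bound $|dq_\sigma|_h$ at a point by the mean square norms of $q_\sigma$, $Lq_\sigma$ and $L^2q_\sigma$ on the unit ball around it, with a constant independent of the point. The same bound applies to differences $q_\sigma-q_{\sigma'}$. Hence $dq_\sigma$ vanishes at infinity and depends continuously on $\sigma$, uniformly on $\Sigma$. It follows that $Q_\sigma=g(\nabla u_\sigma,\nabla u_\sigma)$ tends to $-1$ at infinity, and that $\sup Q_\sigma$ is continuous on $[0,\infty]$ and negative at $\sigma=0$.

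Suppose that $\sup Q_\sigma=0$ for some finite $\sigma$. The supremum is attained. At that point $\ell=\nabla u_\sigma$ is null, $S(\ell,\cdot)=0$ and $LQ_\sigma\le0$. By (\ref{norm}) with $k=\ell$ we have $S_{ab}S^{ab}\ge0$, so (\ref{bochner}) and (\ref{res}) give
\[
0\ge\tfrac12LQ_\sigma\ge-\frac1\sigma\,g(\ell,\nabla t_0).
\]
But $\ell$ is null, $\nabla t_0$ is timelike, and both are past directed because their scalar products with $K$ equal $1$. The right-hand side is therefore positive, which is a contradiction. Thus $Q_\sigma<0$ for all finite $\sigma$, and $Q_\infty\le0$. Since $Q_\infty$ tends to $-1$ at infinity, (\ref{alt}) shows that $dt$ is timelike everywhere.

The function $V$ is now defined on all of $\Sigma$, and by (\ref{asym}) it tends to $1$ at infinity. If it exceeded $1$ anywhere, it would attain a maximum greater than $1$ and would be constant by Theorem \ref{mp}, which is impossible. So $V\le1$. If $V=1$ at one point, the proof of Theorem \ref{mp} shows that some $u=t-e\cdot X$ has a null gradient everywhere. Appendix A shows that this happens only in flat spacetime. We have arrived at the main result.

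\begin{theorem}\label{main}
In an isolated stationary field obeying the null energy condition, the harmonic time (\ref{asym}) has a timelike gradient. Either spacetime is Minkowski spacetime, or
\begin{equation}
|dX(k)|<c\,dt(k) \label{cone}
\end{equation}
for every non-zero future causal vector $k$ at every point.
\end{theorem}

Wherever $(t,X)$ is a chart, (\ref{cone}) says that the light cone lies strictly inside the cone of the flat metric $-c^2dt^2+|dX|^2$. This is the conclusion of \cite{vbl}, now without approximation. From here on we exclude flat spacetime. Integrating (\ref{cone}) along any signal from $A$ to $B$, free or guided by mirrors, we find for the average coordinate velocity
\begin{equation}
c_{AB}\equiv\frac{r_{AB}}{\Delta t}<c. \label{cAB}
\end{equation}
The inequality remains true if $r_{AB}$ is replaced by the length $\int|dX|$ of the path. Near a rotating body $c_{AB}$ and $c_{BA}$ generally differ, but both are below $c$. In coordinate time the Shapiro effect is always a delay, even for signals passing through the body.

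Static black holes can also be admitted. Let $\theta=0$, and let $\Sigma$ have a compact inner boundary consisting of regular non-degenerate horizons. By this we mean that near each of them the Riemannian metric $h+N^2d\xi^2$, with a suitable period for $\xi$, extends smoothly across $N=0$. On functions independent of $\xi$ its Laplacian is $L$. The elliptic estimates and the maximum principle therefore hold across the horizon, and $X$ is constructed as before among functions smooth in this extension. With $t=T$ we have $V\le N|dX|_h\to0$ at the horizons. If $V$ were at least $1$ somewhere it would have an interior maximum, so Theorem \ref{mp} again gives (\ref{cone}). As a check, for a Schwarzschild black hole of mass $M$ the harmonic radius $|X|$ is the areal radius minus $M$. The radial and tangential speeds are then $cN^2$ and $cN(1+N^2)/2$, both less than $c$.

\section{Average proper velocity of light}

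An observer at $A$ who times a radar echo from $B$ measures the proper time $\Delta\tau_A=N_A\Delta t$. Applying (\ref{cAB}) to both legs gives for the average proper velocity
\begin{equation}
\bar c_{AB}\equiv\frac{2r_{AB}}{\Delta\tau_A}<\frac{c}{N_A}. \label{proper}
\end{equation}
This bound is the best possible for every observer in every isolated field. Indeed, a signal guided along a fixed path to the far region, and then along a coordinate sphere and a radial line to $B$, needs the time $r_{AB}/c+o(r_{AB})$ in each direction. For the earliest echo, therefore, $\bar c_{AB}\to c/N_A$ as $B$ recedes.

It follows that the Shapiro effect on the clock at $A$ is a delay for all targets if and only if $N_A\ge1$. Around a positive mass $N_A<1$, so the statement in \cite{petkov} that the effect is always a delay in the Schwarzschild field does not extend to very distant targets. The advance in that field was discussed by Bhadra and Nandi \cite{bn}. Inequality (\ref{proper}) shows that an advance can never exceed what the slow rate of the observer's clock accounts for.

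To find when the observer's own clock must show a delay, we need to know by how much light is slowed. Consider an isolated static field, $\theta=0$, and put $n=K/N$ and $U=\ln N$. In place of the null energy condition assume, for some $0\le\beta\le2$, that
\begin{equation}
R(n+\nu,n+\nu)\ge\beta R(n,n)\quad\text{for all unit vectors }\nu\perp n. \label{beta}
\end{equation}
In a static field $R(n,\nu)=0$ and $LU=R(n,n)$.

Fix a unit vector $e$ and put $y=e\cdot X$. Where $dy\ne0$, let $\psi=\ln|dy|_h$, let $\nu$ be the unit vector along $\nabla y$, and let $s$ be the spatial Hessian of $y$ divided by $|dy|_h$. A subscript $\nu$ denotes the derivative along $\nu$, and $d^\perp\psi$ is the part of $d\psi$ orthogonal to $\nu$. We have $s(\nu,\cdot)=d\psi$, and $Ly=0$ gives $\mathrm{tr}\,s=-U_\nu$. The block of $s$ orthogonal to $\nu$ thus has trace $-U_\nu-\psi_\nu$, and
\[
|s|^2\ge\psi_\nu^2+2|d^\perp\psi|^2+\tfrac12(U_\nu+\psi_\nu)^2 .
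\]
The only other non-zero component of the spacetime Hessian of $y$ is the $nn$ component, $-U_\nu|dy|_h$. Bochner's identity for $y$ therefore reads
\[
L\psi+2|d\psi|^2=|s|^2+U_\nu^2+R(\nu,\nu),
\]
and so
\[
L\psi\ge-\psi_\nu^2+\tfrac12(U_\nu+\psi_\nu)^2+U_\nu^2+R(\nu,\nu).
\]
For $F=\psi+(1-\beta)U$ this becomes
\begin{align*}
LF\ge{}&\bigl[R(n+\nu,n+\nu)-\beta R(n,n)\bigr]+\tfrac12\beta(4-\beta)U_\nu^2\\
&+\bigl[(2-\beta)U_\nu-\tfrac12F_\nu\bigr]F_\nu .
\end{align*}
The first two terms are non-negative, so locally $LF\ge-C|dF|_h$.

The function $\exp F=N^{1-\beta}|dy|_h$ is continuous on $\Sigma$ and tends to $1$ at infinity. If it exceeded $1$, its set of maximum points would be non-empty, closed and, by Hopf's principle, open. This contradicts the limit at infinity. Hence $N|dy|_h\le N^\beta$, and the maximum of the left-hand side over $e$ is $V$.

For a perfect fluid at rest, (\ref{beta}) reads $2(\rho+p)\ge\beta(\rho+3p)$. With $\beta=2(1+w)/(1+3w)$ this is exactly $p\le w\rho$. We have obtained the following bound.

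\begin{theorem}\label{static}
In an isolated static field satisfying (\ref{beta}), $V\le cN^\beta$ everywhere. In particular, for perfect fluid bodies with $p\le w\rho c^2$, where $w>0$,
\[
V\le c\,N^{2(1+w)/(1+3w)} .
\]
\end{theorem}

Matter with $p\le\rho c^2$ thus slows light at least to $cN$, the value suggested by the equivalence principle. For $p\le\rho c^2/3$ the bound is $cN^{4/3}$. As $w\to0$ it approaches $cN^2$, which contains the full factor $2$ of the Shapiro formula. No exponent above $2$ is possible for a body of positive mass $M$, since far from it $N\approx1-M/r$ and $V\approx1-2M/r$.

For any round trip from $A$, Theorem \ref{static} gives
\begin{equation}
\Delta\tau_A\ge\frac{N_A}{c}\oint\frac{|dX|}{N^\beta},\qquad
\bar c_{AB}\le c\,\frac{N_{\max}^\beta}{N_A}, \label{delay}
\end{equation}
where $N_{\max}$ is the greatest clock rate on the path. The observer therefore records a delay whenever $N_{\max}^\beta<N_A$. If $\beta>1$ and $N_A<1$, this includes every signal that never rises above the observer's level, and then $\bar c_{AB}\le cN_A^{\beta-1}$. This is an exact strong-field counterpart of the delay found in \cite{petkov} for the upper observer.

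\section{The Sagnac effect}

On a disk rotating in flat spacetime with angular velocity $\omega$, the co-rotating Cartesian coordinates are not harmonic. In co-rotating cylindrical coordinates $L=\Delta-\omega^2\partial_\varphi^2$, and one may take the inertial time together with
\[
X^1+iX^2=\frac2\omega J_1(\omega r)e^{i\varphi},\qquad X^3=z,
\]
where $J_1$ is the Bessel function. The tangential speeds are $(1\mp\omega r)\,2J_1(\omega r)/(\omega r)$, and the second exceeds $1$ near the axis. As in the elevator, Theorem \ref{mp} applies but the frame is not isolated.

One might expect the dragging of frames by a rotating body to produce a similar gain in one direction. Let two signals be guided in opposite directions around a loop of any shape, at rest in an isolated field, and let $D=\oint|dX|$. By (\ref{metric}) their travel times are
\[
\Delta t^\pm=\oint\frac{dl}{N}\mp\oint\theta ,
\]
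where $dl$ is the line element of $h$. Theorem \ref{main} gives $\Delta t^\pm>D/c$ for both signs. Equivalently,
\begin{equation}
|\Delta t^+-\Delta t^-|<\Bigl(\Delta t^+-\frac Dc\Bigr)+\Bigl(\Delta t^--\frac Dc\Bigr). \label{sagnac}
\end{equation}
The Sagnac difference is always smaller than the sum of the two Shapiro delays. Frame dragging can reduce the delay of one signal but cannot cancel it.

The apparatus may also rotate. Suppose that the loop is a circle of radius $r$ in the coordinates $X$, and that the source moves along it with angular velocity $\omega$, where $\omega r<c$. The two signals return when they have covered the angles $2\pi\pm\omega\Delta t^\pm$. By (\ref{cone}) their angular speeds are less than $c/r$, so
\begin{equation}
\Delta t^\pm>\frac{2\pi r}{c\mp\omega r}. \label{ring}
\end{equation}
The right-hand sides are the flat-spacetime return times used in \cite{petkov}. In the field of an isolated body they become strict lower bounds.

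\section{Conclusions}

In a stationary frame the null energy condition is equivalent to a maximum principle for the velocity of light in harmonic coordinates. For an isolated body this principle forces the velocity below $c$ everywhere, however strong the field is. The average coordinate velocity is then less than $c$, the average proper velocity has the least upper bound $c/N_A$, and both signals in a Sagnac experiment are delayed. In static fields a bound on the pressure gives a lower bound on the size of the delay.

The results have three limitations. They do not cover ergoregions, where $L$ ceases to be elliptic. They do not cover time-dependent fields, for which some restriction is needed because free gravitational waves can violate the nesting of the cones in the harmonic gauge \cite{ps}. Finally, we have not shown that $X$ is one-to-one throughout the interior of an arbitrary body, although none of the inequalities depends on this.

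\section{Appendix A - The case of equality}

Suppose that $V\le1$ in an isolated field and that, after a rotation of $X$, the function $u=t-X^1$ has $Q\equiv0$. Then $S(\ell,\cdot)=0$. The field $\ell$ is bounded in the asymptotic coordinates, so its integral curves are complete. Along them $\ell(X^1)=\ell(t)$. This function is negative on $\Sigma$ and tends to $-1$ at infinity, so it is bounded away from zero. Each curve therefore runs to infinity at both ends. There $S\to0$ and $g(\nabla X^\mu,\nabla X^\nu)\to\eta^{\mu\nu}$, where $X^0=t$.

By (\ref{bochner}) and (\ref{norm}), $R(\ell,\ell)=0$ and $S(e_I,e_J)=0$. Identifying vectors and covectors, we can write
\[
S=\ell\otimes\alpha+\alpha\otimes\ell,\qquad g(\alpha,\ell)=0 .
\]
Let $v$ be a unit vector orthogonal to $\ell$, and let $m$ be a null vector orthogonal to $v$ with $g(m,\ell)=-1$. The vector $k=m+zv+\frac12z^2\ell$ is null for every real $z$, so $R(k,k)$ is a non-negative polynomial in $z$. Its quartic coefficient vanishes. Its cubic coefficient $R(\ell,v)$ must then vanish too, and its quadratic coefficient $R(v,v)+R(\ell,m)$ must be non-negative. Thus
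\begin{equation}
R_{ab}\ell^b=\kappa\ell_a,\qquad\kappa\le R(v,v). \label{kappa}
\end{equation}

Since $\Box u=0$, we have $\nabla^aS_{ab}=R_{ab}\ell^a$, that is,
\[
\nabla_\ell\alpha+\bigl(\mathrm{div}\,\alpha+g(\alpha,\alpha)\bigr)\ell=\kappa\ell .
\]
Contraction with $\alpha$ shows that $g(\alpha,\alpha)$ is constant along the curves. It equals the squared norm of $S(K,\cdot)=\alpha+g(\alpha,K)\ell$, which vanishes at infinity. So $\alpha$ is null and orthogonal to $\ell$, hence proportional to it. Consequently
\[
S=b\,\ell\otimes\ell,\qquad b=S(K,K),\qquad \kappa=\ell(b).
\]

The squared norm of $\nabla(t-e\cdot X)$ is non-positive for every unit vector $e$ and vanishes for $e=(1,0,0)$. Differentiating with respect to $e$ gives $g(\ell,\nabla X^I)=0$ for $I=2,3$. For $H^I=\nabla\nabla X^I$ it follows that
\[
H^I(\ell,\cdot)=-S(\nabla X^I,\cdot)=0 .
\]
The products $g(\nabla X^I,\nabla X^J)$ are then constant along the curves, and so they equal $\delta^{IJ}$. The array $H^I(\nabla X^J,\nabla X^{J'})$ is therefore antisymmetric in $I,J$ and symmetric in $J,J'$, which forces it to vanish. By (\ref{norm}) the squared norm of $H^I$ is zero, and Bochner's identity for $X^I$ gives $R(\nabla X^I,\nabla X^I)=0$. Taking $v=\nabla X^2$ in (\ref{kappa}), we get $\ell(b)\le0$. As $b$ tends to zero at both ends of each curve, $b=0$.

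Thus $\ell$ is parallel, and in particular it is a Killing field. Each $\ell(X^\mu)$ is then a harmonic function on $\Sigma$ with a limit at infinity, so it is constant. Hence all the products $g(\nabla X^\mu,\nabla X^\nu)$ are constant along the curves and equal $\eta^{\mu\nu}$. The map $(t,X)$ is a local isometry into Minkowski spacetime. By (\ref{asym}) the local diffeomorphism $X:\Sigma\to\mathbb R^3$ is proper, so it is a covering and therefore a diffeomorphism. Since $Kt=1$, the isometry is global.

\section{Appendix B - Necessity of the energy condition}

Let $R(k,k)<0$ for a null vector $k$ at a point $o$. A common rescaling of $t$ and $X$ does not affect $V$, so we may assume $N(o)=1$. Choose an orthonormal frame $K,e_1,e_2,e_3$ at $o$ with $k=K+e_1$. Let $\omega^\mu$ be the dual frame, and let $x^i$ be the corresponding normal coordinates of $h$.

We use a theorem of Bers \cite{bers}: for every homogeneous harmonic polynomial $P$ of degree $j$ there is a local solution of $Lf=0$ with $f=P+O(|x|^{j+1})$. Start from any local solution of $\Box u=0$, $Ku=1$. Using solutions of degree one, we obtain harmonic functions $u,t,y^2,y^3$ with $Ku=Kt=1$, $Ky^I=0$ and, at $o$,
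\[
du=\omega^0-\omega^1,\qquad dt=\omega^0-\tfrac12\omega^1,\qquad dy^I=\omega^I .
\]
Thus $\ell=-k$ at $o$, and $dt$ is timelike nearby.

Differentiating $Ku=1$ and using Killing's equation gives $S(K,k)=0$ at $o$. Solutions of degree two leave $S(K,\cdot)$ unchanged there and change the spatial block of $S$ by an arbitrary trace-free form. We use them to arrange
\[
S(e_1,e_i)=-S(K,e_i),\qquad S(e_I,e_J)=0 .
\]
This is possible because the prescribed block has trace $-S(K,e_1)=S(K,K)$, as $\Box u=0$ requires. Now $S(k,\cdot)=0$ and $S_{ab}S^{ab}=0$, so at $o$
\[
Q=0,\qquad dQ=0,\qquad LQ=2R(k,k)<0 .
\]

Adding a solution of degree three changes $Q$ by $-2\partial_1P+O(|x|^3)$. On the seven-dimensional space of harmonic cubics the map $\partial_1$ has a two-dimensional kernel, so its image is the whole five-dimensional space of harmonic quadratics. We can therefore remove the trace-free part of the Hessian of $Q$. Then $Q\le-C_1|x|^2$ near $o$, with $C_1>0$.

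Let $\zeta$ be the part of $\nabla u$ orthogonal to $K$, so that $Q=|\zeta|^2-N^{-2}$. For a null vector $k'=K/N+\nu$,
\[
du(k')=\frac{-Q}{N^{-1}+|\zeta|}+\frac{|\zeta|}2\Bigl|\nu+\frac{\zeta}{|\zeta|}\Bigr|^2
\ge C_2\bigl(|x|^2+|\nu-e_1|^2\bigr)
\]
with $C_2>0$, where the frame has been extended smoothly. Also $dy^I(k')=O(|x|+|\nu-e_1|)$. Rescale $k'$ so that $dt(k')=1$. Then $\sum_I dy^I(k')^2\le C_3\,du(k')$. Moreover $du(k')\le4/3$ at $o$, and hence $du(k')\le3/2$ nearby.

Finally put $X^1=t-u$ and $X^I=\varepsilon y^I$. Together with $t$ these functions form a harmonic chart near $o$, and
\[
|dX(k')|^2=\bigl(1-du(k')\bigr)^2+\varepsilon^2\sum_I dy^I(k')^2
\le1-\bigl(\tfrac12-\varepsilon^2C_3\bigr)du(k').
\]
For small $\varepsilon>0$ this gives $V<1$ at all nearby points other than $o$, while the ray $k$ gives $V(o)=1$. This completes the proof of Theorem \ref{mp}.

\end{document}
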